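\documentclass[11pt]{amsart}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RT}{\operatorname{RT}}

\begin{document}

\title{A short computer-free proof of Dejean's conjecture\\ for thirteen or more letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the repetition threshold on $n$ letters is $n/(n-1)$ for every $n\ge 13$. This includes the cases $15\le n\le 26$, which Currie and Rampersad, and independently Rao, settled by computer to complete the proof of Dejean's conjecture. One construction works for all $n\ge13$. The proof is self-contained, and its only finite check is a table of fifteen permutations of six symbols.
\end{abstract}

\maketitle

\section{Introduction}

A word of length $m$ with period $p$ has \emph{exponent} $m/p$. The \emph{repetition threshold} $\RT(n)$ is the infimum of the numbers $\alpha$ such that some infinite word on $n$ letters has no factor of exponent greater than $\alpha$. Dejean \cite{Dej} conjectured that $\RT(n)=n/(n-1)$ for $n\ge2$, except that $\RT(3)=7/4$ and $\RT(4)=7/5$.

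\subsection*{Previous results}
The cases $n=2,3,4$ are due to Thue \cite{Thue}, Dejean \cite{Dej} and Pansiot \cite{Pan}. Moulin Ollagnier \cite{MO} settled $5\le n\le11$, and Mohammad-Noori and Currie \cite{MC} settled $12\le n\le14$. Carpi \cite{Car} gave a computer-free proof for $n\ge33$, which Currie and Rampersad \cite{CR30,CR27} extended to $n\ge27$ with computer help. The last cases, $15\le n\le26$, were proved by Currie and Rampersad \cite{CR} and independently by Rao \cite{Rao}, whose proof covers $8\le n\le38$. Both proofs use a separate morphism for each $n$, found and verified by computer. The later constructions of Tunev and Shur \cite{TS} and Tunev \cite{Tun} also rely on computer verification. I know of no earlier proof for $15\le n\le 26$ that can be checked by hand.

\subsection*{What is new}
We give a new proof of the following theorem.

\begin{theorem}\label{main}
For every $n\ge13$, some infinite word on $n$ letters has no factor of exponent greater than $n/(n-1)$, and $\RT(n)=n/(n-1)$.
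\end{theorem}

The proof uses no morphism, no computer and no earlier result on repetitions. It covers the whole range of \cite{CR}, and also those of \cite{Car,CR30,CR27}, using different words. The cases $n\le12$, all of which precede \cite{CR}, are not reproved here.

Our word is a sequence of permutations of the alphabet. Six letters are permuted among themselves with some freedom of choice. The others form one or two periodic ``clocks'', which force every long repetition to have a period divisible by a large number. So few periods remain that a short counting argument avoids them all.

Several ingredients are borrowed. Writing a word in lines of length $n$ that differ by adjacent swaps is the cylindric form \cite{SG,GS} of Pansiot's encoding \cite{Pan}. A clock is the \emph{plain hunt} of change ringing. Treating short and long repetitions separately goes back to \cite{Pan,MO,MC}, and forcing divisibility of long periods appears in \cite{Car}. The counting in Lemma~\ref{count} is in the style of Kolpakov and Rao \cite{KR} and Rosenfeld \cite{Ros}.

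\subsection*{Two standard observations}
First, $\RT(n)\ge n/(n-1)$. Indeed, suppose that all factors of an infinite word $w_1w_2\cdots$ on $n$ letters have exponent less than $n/(n-1)$. Then any $n$ consecutive letters are distinct, so $w_{n+1}w_{n+2}=w_1w_2$. This gives exponent $(n+2)/n\ge n/(n-1)$, a contradiction.

Second, a word has no factor of exponent greater than $n/(n-1)$ if and only if
\begin{equation}\label{goal}
p\ge(n-1)\ell\quad\text{whenever a factor of length $\ell$ occurs at two positions $p>0$ apart.}
\end{equation}
It remains to construct an infinite word satisfying \eqref{goal}.

\section{The construction}

A \emph{change} swaps some disjoint pairs of adjacent positions and leaves no two adjacent positions both fixed. A \emph{band} of width $k$ is a sequence of \emph{rows}, numbered $0,1,2,\dots$, each an arrangement of the same $k$ distinct letters. \emph{Step} $r$ turns row $r-1$ into row $r$ by a change. We use two kinds of band.

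A \emph{clock} has odd width $k\ge3$. It uses the changes
\[
(1\,2)(3\,4)\cdots(k-2\;\;k-1)\ \text{ at odd steps},\qquad
(2\,3)(4\,5)\cdots(k-1\;\;k)\ \text{ at even steps}.
\]

The \emph{free band} $M_0,M_1,\dots$ has width $6$ and starts with $M_0=123456$. Put
\[
P=(1\,2)(3\,4)(5\,6),\qquad Q=(2\,3)(4\,5),\qquad R=(2\,3)(5\,6),\qquad S=(1\,2)(4\,5).
\]
Every even step is $P$, and step $2t-1$ is a \emph{choice} $x_t\in\{Q,R,S\}$.

Fix $n\ge13$. If $n$ is odd, take one clock $C$ of width $n-6$. If $n$ is even, write $n-6=2h$, so that $h\ge4$, and take two clocks $C,C'$. Their widths are $h-1,h+1$ if $h$ is even, and $h-2,h+2$ if $h$ is odd. These widths are odd, coprime and at least $3$. In both cases let $K$ be the product of the clock widths. Then $K$ is odd, and
\begin{equation}\label{K}
2K\ge2(n-6)\ge n+1.
\end{equation}
Give the bands disjoint alphabets, with $n$ letters in all, and interleave their rows:
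\[
W=M_0C_0C'_0\;M_1C_1C'_1\;M_2C_2C'_2\cdots,
\]
omitting $C'$ if $n$ is odd. Note that a clock of width $3$ can only be $C$, with $n$ even. For example, if $n=13$ and $x_1x_2=QR$, then $W$ begins
\[
\texttt{123456abcdefg 132546badcfeg 315264bdafcge 351246dbfagce}.
\]
If only $x_1,\dots,x_t$ are given, all bands stop at row $2t$.

Write $g_t=M_{2t}$. Call a finite or infinite sequence of choices \emph{good} if there is no $j\ge1$ for which $j$ consecutive terms of $g_0,g_1,\dots$ reappear exactly $2Kj$ terms later. We show that good sequences exist, and that they make $W$ satisfy \eqref{goal}.

\section{Three lemmas}

Consecutive rows of a band have no common factor of length $2$, since a change can neither fix two adjacent letters nor move them both in the same direction.

\begin{lemma}\label{clock}
Consider rows $r$ and $r+d$ of a clock of width $k$.
\begin{enumerate}
\item[(a)] If they have a common factor of length $3$, then $2k\mid d$.
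\item[(b)] If $d$ is even and they agree in some position, then $2k\mid d$.
\item[(c)] If $d$ is odd and they have a common nonempty prefix or suffix, then it has length $1$, and $d\equiv\pm1\pmod{2k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each letter runs cyclically through the positions $1,2,\dots,k,k,\dots,2,1$. Precisely, give the letter in position $i$ of row $r$ the \emph{phase} $i$ if $i+r$ is odd, and $1-i$ if $i+r$ is even, taken modulo $2k$. Each step adds $1$ to the phase of every letter.

(a) The letters in positions $i,i+1,i+2$ have phases $(i,-i,i+2)$ or $(1-i,i+1,-1-i)$. Differences between the phases of given letters never change. The third phase minus the first is $2$ or $-2$ respectively, which tells the two forms apart. The first minus the second is $2i$ or $-2i$, which then determines $i$. So the three letters have the same phases in both rows, and $2k\mid d$.

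(b) The common letter has the same phase in both rows.

(c) Agreement in position $i$ gives $d\equiv\pm(2i-1)\pmod{2k}$. This is $\pm1$ for $i\in\{1,k\}$ and $\pm3$ for $i\in\{2,k-1\}$. These are incompatible because $2k\ge6$.
\end{proof}

\begin{lemma}\label{free}
For any sequence of choices and any $d\ge1$:
\begin{enumerate}
\item[(a)] A common factor of $M_r$ and $M_{r+d}$ has length at most $d$.
\item[(b)] If $d\equiv2\pmod4$, then $M_r\ne M_{r+d}$. If $d=6$, their suffixes of length $4$ differ.
\item[(c)] The rows $g_t$ and $g_{t+2}$ determine $x_{t+1}$ and $x_{t+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rename the letters so that the earlier row is $123456$. We apply changes from left to right and identify a product with the row it produces. Let $x,y,z$ range over $\{Q,R,S\}$.
\[
\begin{array}{c|c|c|ccc}
x&xP&PxP&xPQ&xPR&xPS\\\hline
Q&315264&426153&351624&351246&135624\\
R&314256&423165&341526&341265&134526\\
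S&125364&216453&152634&152346&215634
\end{array}
\]
The nine rows $xPy$ are distinct, which proves (c). Let $\tau=(1\,2)$. The rows $\tau PzP$ are $416253$, $413265$ and $126453$, and $P$ is $214365$. So the table also shows that
\begin{equation}\label{table}
xPy\notin\{1,\ P,\ zP,\ \tau PzP\}.
\end{equation}

(a) The case $d=1$ was noted above, and $d\ge6$ is trivial. For $d=2$, exchange the two rows if necessary, so that the product is $xP$. No row $xP$ contains $123$, $234$, $345$ or $456$. For $d=3$, no entry of the table contains $1234$, $2345$ or $3456$.

For $d=4$, a common factor of length $5$ forces the rows to be equal, since the sixth letter cannot pass from one end to the other in four steps. But $xPyP=1$ and $PxPy=1$ each give $xPy=P$, contrary to \eqref{table}. For $d=5$, equal rows mean $PxPyP=1$ or $xPyPz=1$. Then $xPy=1$ or $xPy=zP$, again contrary to \eqref{table}.

(b) The permutation $P$ is odd, while $Q,R,S$ are even. So if $d\equiv2\pmod4$, the product of $d$ consecutive steps is odd, and the rows differ. If $d=6$ and the last four letters agree, this product must be $\tau$. As $\tau$ commutes with $P$, we may conjugate by $P$ if necessary to get $xPyPzP=\tau$. Then $xPy=\tau PzP$, contrary to \eqref{table}.
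\end{proof}

\begin{lemma}\label{count}
There are at least $2^t$ good sequences of length $t$, and there is an infinite good sequence.
\end{lemma}

\begin{proof}
Given $j\ge1$ and $x_1,\dots,x_s$, at most one continuation $x_{s+1},\dots,x_{s+j+1}$ satisfies
\begin{equation}\label{bad}
g_i=g_{i-2Kj}\qquad(s+2\le i\le s+j+1),
\end{equation}
where all indices must be nonnegative. Indeed, the first equation prescribes $g_{s+2}$, which determines $x_{s+1}$ and $x_{s+2}$ by Lemma~\ref{free}(c). Each later equation prescribes the next $g_i$, and hence $x_i$.

Let $c_t$ be the number of good sequences of length $t$, so that $c_0=1$. We prove $c_t\ge2c_{t-1}$ by induction. The good sequences of length $t-1$ have $3c_{t-1}$ extensions by one choice. An extension that is not good satisfies \eqref{bad} for some $j$, with $s=t-1-j\ge0$. It is then determined by $j$ and its good prefix of length $s$. By induction $c_{t-1-j}\le2^{-j}c_{t-1}$, so
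\[
c_t\ \ge\ 3c_{t-1}-\sum_{j=1}^{t-1}c_{t-1-j}\ \ge\ \Bigl(3-\sum_{j\ge1}2^{-j}\Bigr)c_{t-1}\ =\ 2c_{t-1}.
\]
K\"onig's lemma now gives an infinite good sequence.
\end{proof}

\section{Proof of the theorem}

Theorem~\ref{main} follows from Lemma~\ref{count} and the next statement.

\begin{proposition}\label{prop}
If the sequence of choices is good, then $W$ satisfies \eqref{goal}.
\end{proposition}

\begin{proof}
Let a factor $u$ of length $\ell\ge1$ occur at two positions $p>0$ apart, beginning in rows numbered $r$ and $r+d$. Then $d\ge1$. A letter moves at most one place per step, so $p\ge(n-1)d$. Thus \emph{we are done whenever $\ell\le d$}.

Suppose first that all letters of $u$ belong to one band, so that each occurrence lies within one row. For the free band, $\ell\le d$ by Lemma~\ref{free}(a). For a clock of width $k$, we already know that $\ell\le d$ if $\ell\le2$. If $\ell\ge3$, then $\ell<2k\le d$ by Lemma~\ref{clock}(a).

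From now on $u$ contains two adjacent letters from different bands. In both occurrences the first of these letters ends a row. Hence $p=dn$, and corresponding letters of the two occurrences occupy the same position in rows $d$ apart. Each nonempty part of $u$ cut out by a row is a prefix or a suffix of that row. Two different rows of the free band agree in at most four positions, so:
\begin{itemize}
\item[$(*)$] if $M_s\ne M_{s+d}$, the first occurrence of $u$ contains at most four letters of $M_s$.
\end{itemize}

We claim that $d\ne1$. Otherwise the two adjacent letters would both keep their positions. The first one ends a row, and every band fixes its last position only at odd steps. If the second letter begins a clock row, it undergoes the same odd step, which moves it. If it begins a row of the free band, it undergoes the following even step $P$, which also moves it. This proves the claim. Three cases remain.

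\smallskip
\emph{Case 1: $d$ is odd.} By Lemma~\ref{clock}(c), $u$ contains at most one letter from any clock row. So only its first and last letters can be clock letters, and $\ell\le8$. Since $d\neq1$, the same lemma gives $d\ge2k-1$ if $u$ meets a clock of width $k$. We are done if this happens for some $k\ge5$. Otherwise $u$ is a suffix of a row of the free band followed by one letter of a clock of width $3$. Then $\ell\le7$ and $d\ge5$, so only $d=5$ needs attention. In that case Lemma~\ref{free}(a) and $(*)$ give $\ell\le4+1=d$.

\smallskip
\emph{Case 2: $d$ is even and $u$ meets just one of two clocks.} Let this clock have width $k$. Then $\ell\le k+6$, and $2k\mid d$ by Lemma~\ref{clock}(b). If $d\ge4k$, then $\ell\le d$. Otherwise $d=2k\equiv2\pmod4$, and Lemma~\ref{free}(b) applies. For $k\ge5$, $(*)$ gives $\ell\le k+4\le d$. For $k=3$, the part of $u$ in the free band is a suffix of a row, so it has at most three letters, and $\ell\le6=d$.

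\smallskip
\emph{Case 3: $d$ is even and $u$ meets every clock.} By Lemma~\ref{clock}(b) and coprimality, $d=2Km$ for some $m\ge1$. We show that $\ell\le(n+2)m$.

If $m$ is odd, then $d\equiv2\pmod4$. By Lemma~\ref{free}(b) and $(*)$, $u$ contains at most four letters from any row of the free band. So $\ell\le4+(n-6)+4=n+2$.

Now let $m=2j$. The rows $g_0,g_1,\dots$ have length $6$ and begin every $2n$ letters in $W$. If $\ell\ge2nj+5$, the first occurrence of $u$ contains $j$ consecutive ones in full. They reappear $d/2=2Kj$ terms later, contrary to goodness. So $\ell\le2nj+4\le(n+2)m$.

In both cases \eqref{K} gives
\[
(n-1)\ell\le(n-1)(n+2)m<n(n+1)m\le2Kmn=p.\qedhere
\]
\end{proof}

\section{Two by-products}

This section is not needed for Theorem~\ref{main}.

\begin{corollary}
For $n\ge13$, the number $T_n(L)$ of words of length $L$ on $n$ letters with no factor of exponent greater than $n/(n-1)$ is at least $2^{L/(2n)}$.
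\end{corollary}

\begin{proof}
Different choices give different words, so $T_n((2t+1)n)\ge2^t$ by Lemma~\ref{count} and Proposition~\ref{prop}. Since $T_n$ is submultiplicative, Fekete's lemma gives $\inf_LT_n(L)^{1/L}=\lim_LT_n(L)^{1/L}\ge2^{1/(2n)}$.
\end{proof}

Exponential growth was conjectured by Ochem. Currie, Mol and Rampersad \cite{CMR} proved it for $n\ge27$, with growth rate at least $2^{\Omega(1/n^2)}$, and listed $n=12,14,\dots,26$ as the remaining cases. Tunev \cite{Tun} proposes computer-verified constructions for some even $n$.

\subsection*{An explicit word}
K\"onig's lemma can be replaced by a greedy rule. Call each continuation satisfying \eqref{bad} a \emph{threat} issued by $x_1\cdots x_s$. There are finitely many, and at most one of each length $2,3,\dots$. Given $x_1\cdots x_t$, consider the threats issued by its prefixes $x_1\cdots x_s$, $s<t$, that begin with $x_{s+1}\cdots x_t$. Give each the weight $2^{-e}$, where $e$ is its number of remaining terms, and let $w$ be the total weight. Initially $w=0$.

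If $w<1$, none of these threats is complete. The new threats issued by $x_1\cdots x_t$ weigh at most $1/2$ in total. Each threat, old or new, survives in exactly one of the three extensions, where its weight doubles. So the lightest extension has weight at most $\frac23(w+\frac12)<1$. Always taking the lightest extension, with ties broken in the order $Q,R,S$, therefore computes an infinite good sequence, and hence a word as in Theorem~\ref{main}.

\end{document}
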